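\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ab}{{\bf A}}
\newcommand{\Bb}{{\bf B}}
\newcommand{\Fb}{{\bf F}}
\newcommand{\Gb}{{\bf G}}
\newcommand{\Lb}{{\bf L}}
\newcommand{\M}{{\bf M}}
\newcommand{\Nb}{{\bf N}}
\newcommand{\Pb}{{\bf P}}
\newcommand{\Tb}{{\bf T}}
\newcommand{\tu}{\underline{t}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\FI}{FI}
\DeclareMathOperator{\OI}{OI}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Inc}{Inc}
\DeclareMathOperator{\lt}{lt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{cor}[thm]{\bf Corollary}
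\newtheorem{prop}[thm]{\bf Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{\bf Definition}
\newtheorem{rem}[thm]{\bf Remark}
\newtheorem{ex}[thm]{\bf Example}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title[Noetherianity with varying coefficients]{A short proof of noetherianity for $\FI$- and $\OI$-modules with varying coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the theorem of Nagel and R\"omer that finitely generated $\FI$- and $\OI$-modules over the family of polynomial rings $K[x_{i,j} : i \le c,\ j \le n]$ are noetherian, where $c$ is fixed and $K$ is any noetherian commutative ring. The tools are Zorn's lemma and the one-variable argument for Hilbert's basis theorem. No well-partial-order or monomial order is used, and one argument covers both $\FI$ and $\OI$. The existence of finite Gr\"obner bases and the stabilization of syzygies are obtained as consequences.
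\end{abstract}

\maketitle


\section{Introduction}

Let $\FI$ be the category of finite sets and injections, and let $\OI$ be the category of totally ordered finite sets and increasing injections. Functors from these categories to the modules over a commutative ring $K$ are called $\FI$-modules and $\OI$-modules. If $K$ is noetherian, then finite generation of such functors passes to submodules (see \cite{CEF, CEFN, SS}). An older finiteness theorem concerns the polynomial ring in the entries of a matrix with $c$ rows and infinitely many columns: an ideal that is stable under permutations of the columns is generated by finitely many orbits (see \cite{AH, C-67, C-87, HS}).

Nagel and R\"omer \cite{NR} found a common generalization. They consider the rings
\[
\Pb_n = K[x_{i,j} : 1 \le i \le c,\ 1 \le j \le n]
\]
and families of $\Pb_n$-modules $\M_n$ on which $\FI$ or $\OI$ acts compatibly. Their main result \cite[Theorem 6.15]{NR} says that, for noetherian $K$, every finitely generated module of this kind is noetherian. In this note we give a simpler proof of it in the same generality (see Theorem~\ref{thm:main}).

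For $c \ge 1$, all earlier proofs known to us go through well-partial-orders and initial terms. In \cite{NR}, the monomials of a free $\OI$-module are encoded as words, and the lemmas of Dickson and Higman \cite{H} show that divisibility is a well-partial-order. One then constructs a monomial order and a division algorithm, refines the well-partial-order to control the leading coefficients in $K$, and finally passes from $\OI$ to $\FI$. The treatment of basis elements in the encoding can be avoided by turning submodules into ideals with an additional row of variables, as Nagpal and Snowden do for equivariant modules in \cite[Lemma 2.5]{NS}. This leaves the theorem for ideals, whose proof uses the same machinery (see, e.g., \cite[Theorem 2.3]{Dr} for a concise account over a field).

Our argument needs none of these steps. For ideals it runs as follows. If the theorem fails, then some ideal $\M$ of $\Pb$ is maximal among those that are not finitely generated. The quotient $\Pb/\M$ is noetherian, and Hilbert's argument shows that $(\Pb/\M)[t_1,\ldots,t_c]$ is noetherian too. Now read $t_1,\ldots,t_c$ as the last column of variables of $\Pb_{n+1}$. It follows that finitely many elements account for all the quotients $\M_{n+1}/\Pb_{n+1}\M_n$ at once. By induction on $n$, these elements and $\M_0$ generate $\M$, which is a contradiction. For submodules of free modules one only adds an induction on the width of the generator.

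Each ingredient has a history. Ideals that are maximal among the non-finitely generated ones were used by I.~S.~Cohen \cite{IC}, and our version of Hilbert's argument is that of Sarges \cite{Sa}. The decomposition of the shift of a free module and the induction it supports come from Church, Ellenberg, Farb, and Nagpal \cite[Section 2.2]{CEFN}. Their proof and those of Li \cite{L} and of Gan and Li \cite{GL} are the closest to ours in method; they concern constant coefficients, that is, $c = 0$. That shifting turns a column of variables into scalars is exploited in \cite[Section 3]{NS} and \cite{DEF}, where noetherianity is taken from the earlier work. Removing the last column in an extremal counterexample also resembles Nash-Williams' proof \cite{NW} of Higman's lemma. What we add is the observation that, for a maximal counterexample, the shift is controlled by Hilbert's basis theorem.

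The plan of the note is the following. Section~\ref{sec:modules} fixes the terminology. Section~\ref{sec:noeth} carries over some textbook facts on noetherian modules, with their proofs. The main theorem is proved in Section~\ref{sec:shift}. In Section~\ref{sec:applications} we deduce the results of \cite{NR} on Gr\"obner bases and syzygies over $\Pb$. None of our proofs relies on a result from the papers cited above.


\section{Modules over $\FI$- and $\OI$-algebras}
\label{sec:modules}

We recall the notions of \cite{NR} that we need. Rings are commutative with unity. Put $[n] = \{1,\ldots,n\}$ for $n \ge 0$. Throughout, $\Cc$ is one of the categories $\FI$ and $\OI$. Passing to an equivalent category, we take the sets $[n]$ as its only objects. Thus a \emph{morphism} $\eps\colon [m] \to [n]$ is an injective map if $\Cc = \FI$ and a strictly increasing map if $\Cc = \OI$.

\begin{defn}
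\
\begin{enumerate}
\item A \emph{$\Cc$-algebra} $\Ab$ is a functor $[n] \mapsto \Ab_n$ from $\Cc$ to rings.
\item A \emph{module} $\M$ over $\Ab$ is a functor $[n] \mapsto \M_n$ from $\Cc$ to abelian groups, with an $\Ab_n$-module structure on each $\M_n$, such that
\[
\eps(aq) = \eps(a)\,\eps(q) \quad \text{for all } \eps\colon [m] \to [n],\ a \in \Ab_m,\ q \in \M_m.
\]
Here the maps induced by $\eps$ are again denoted by $\eps$.
\end{enumerate}
\end{defn}

An \emph{element} of $\M$ is an element of the disjoint union of the $\M_n$. It has \emph{width} $n$ if it lies in $\M_n$. Submodules, quotients, and direct sums are formed in each width. The submodule $\la E \ra$ generated by a set $E$ of elements consists, in width $n$, of the finite sums
\[
\sum_{\lambda} a_\lambda\, \eps_\lambda(q_\lambda) \quad \text{with } a_\lambda \in \Ab_n,\ q_\lambda \in E \cap \M_{m_\lambda},\ \eps_\lambda\colon [m_\lambda] \to [n].
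\]
The module $\M$ is \emph{noetherian} if each of its submodules is generated by a finite set.

\begin{ex}
\
\begin{enumerate}
\item Fix a ring $K$ and an integer $c \ge 0$. The rings $\Pb_n = K[x_{i,j} : i \in [c],\ j \in [n]]$ and the $K$-algebra maps given by $\eps(x_{i,j}) = x_{i,\eps(j)}$ form a $\Cc$-algebra $\Pb$. In \cite{NR} it is denoted by $({\bf X}^{\FI,1})^{\otimes c}$ or $({\bf X}^{\OI,1})^{\otimes c}$, respectively.
\item Let $\M$ be a module over $\Ab$, and let $t$ be a variable. Put $\Ab[t]_n = \Ab_n[t]$ and $\M[t]_n = \M_n[t]$, and let morphisms act on the coefficients of polynomials, keeping $t$ fixed. Then $\M[t]$ is a module over the $\Cc$-algebra $\Ab[t]$.
\end{enumerate}
\end{ex}

\begin{defn}
For $d \ge 0$, let $\Fb^d = \Fb^d_{\Ab}$ be the module over $\Ab$ with
\[
\Fb^d_n = \bigoplus_{\pi\colon [d] \to [n]} \Ab_n e_\pi \qquad \text{and} \qquad \eps(a e_\pi) = \eps(a)\, e_{\eps \circ \pi},
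\]
where $\pi$ runs over the morphisms of $\Cc$. Direct sums of such modules are called \emph{free}.
\end{defn}

\begin{rem}
\label{rem:free}
The module $\Fb^d$ is generated by $e_{\id}$. For any $q \in \M_d$, the rule $a e_\pi \mapsto a\, \pi(q)$ defines a homomorphism $\Fb^d \to \M$ with image $\la q \ra$. Hence every finitely generated module is a quotient of some $\Fb^{d_1} \oplus \cdots \oplus \Fb^{d_k}$.
\end{rem}


\section{Noetherian Modules}
\label{sec:noeth}

In this section $\Ab$ is any $\Cc$-algebra. The three statements below are classical for modules over a ring, and the classical proofs apply unchanged.

\begin{lem}
\label{lem:basic}
\
\begin{enumerate}
\item A module is noetherian if and only if its submodules satisfy the ascending chain condition.
\item Quotients and finite direct sums of noetherian modules are noetherian.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If the union of a chain is finitely generated, then it is a member of the chain. Conversely, inside a submodule that is not finitely generated one gets an infinite strictly ascending chain by adjoining one element at a time.

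(ii) A submodule of a quotient is the image of a submodule. A submodule $\Nb$ of $\M \oplus \M'$ is generated by generators of $\Nb \cap \M$ together with preimages in $\Nb$ of generators of its projection to $\M'$.
\end{proof}

\begin{lem}
\label{lem:zorn}
If a module $\Fb$ is not noetherian, then it has a submodule $\M$ such that $\M$ is not finitely generated and $\Fb/\M$ is noetherian.
\end{lem}

\begin{proof}
Consider the non-empty set of submodules that are not finitely generated. It is closed under unions of non-empty chains, because a finitely generated union would be a member of the chain. By Zorn's lemma, it has a maximal element $\M$. Every non-zero submodule of $\Fb/\M$ is the image of a submodule that strictly contains $\M$, and so it is finitely generated.
\end{proof}

The third statement is Hilbert's basis theorem.

\begin{prop}
\label{prop:hilbert}
If $\M$ is noetherian over $\Ab$, then $\M[t]$ is noetherian over $\Ab[t]$.
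\end{prop}

\begin{proof}
Suppose a submodule $\Nb$ of $\M[t]$ is not finitely generated. For $k = 1,2,\ldots$, choose among the elements of $\Nb$ outside $\la f_1,\ldots,f_{k-1} \ra$, of any width, an element $f_k$ whose degree $s_k$ in $t$ is least. Then $s_1 \le s_2 \le \cdots$. Let $q_k$ be the leading coefficient of $f_k$. As $\M$ is noetherian, there is some $k$ with $q_k \in \la q_1,\ldots,q_{k-1} \ra$, say $q_k = \sum_\lambda a_\lambda\, \eps_\lambda(q_{j_\lambda})$ with all $j_\lambda < k$. The element
\[
f_k - \sum_\lambda a_\lambda\, t^{\,s_k - s_{j_\lambda}}\, \eps_\lambda(f_{j_\lambda})
\]
of $\Nb$ lies outside $\la f_1,\ldots,f_{k-1} \ra$ and has degree less than $s_k$. This contradicts the choice of $f_k$.
\end{proof}


\section{Shifts and Noetherianity}
\label{sec:shift}

We now work over $\Pb$ and single out the last column of variables. Write $\tu$ for a list of $c$ variables $t_1,\ldots,t_c$.

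\begin{defn}
Extend each morphism $\eps\colon [m] \to [n]$ to a morphism $\eps^+\colon [m+1] \to [n+1]$ by $\eps^+(m+1) = n+1$. The \emph{shift} $\Sigma\M$ of a module or algebra $\M$ is given by $(\Sigma\M)_n = \M_{n+1}$, where $\eps$ acts as $\eps^+$.
\end{defn}

For every $n$, identify $\Pb_{n+1}$ with $\Pb_n[\tu]$ by writing $t_i$ for $x_{i,n+1}$. Since $\eps^+(x_{i,m+1}) = x_{i,n+1}$, this identifies the $\Cc$-algebras $\Sigma\Pb$ and $\Pb[\tu]$. Thus the shift of a module over $\Pb$ is a module over $\Pb[\tu]$.

\begin{lem}
\label{lem:shift}
Let $d \ge 0$. As modules over $\Pb[\tu]$, one can identify
\[
\Sigma\Fb^d = (\Fb^d \oplus \Gb)[\tu],
\]
where $\Gb$ is a finite direct sum of copies of $\Fb^{d-1}$, and $\Gb = 0$ if $d = 0$. Under this identification, $\Nb[\tu] \subseteq \Sigma\Nb$ for every submodule $\Nb$ of $\Fb^d$.
\end{lem}

\begin{proof}
The basis of $\Fb^d_{n+1}$ over $\Pb_{n+1} = \Pb_n[\tu]$ is indexed by the morphisms $\pi\colon [d] \to [n+1]$, which we view as tuples $(\pi(1),\ldots,\pi(d))$. Sort them by the position of the entry $n+1$. The tuples without this entry are the morphisms $[d] \to [n]$. Otherwise the position can be any $k \in [d]$ if $\Cc = \FI$, and it is $k = d$ if $\Cc = \OI$. For each such $k$, deleting the $k$-th entry gives a bijection onto the morphisms $[d-1] \to [n]$. Composition with $\eps^+$ respects this sorting and applies $\eps$ to the entries that are kept. This gives the identification.

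For $q \in \Nb_n$, it matches $t_1^{u_1} \cdots t_c^{u_c}\, q$ with $x_{1,n+1}^{u_1} \cdots x_{c,n+1}^{u_c}\, \iota(q)$, where $\iota\colon [n] \to [n+1]$ is the inclusion. The latter element is in $\Nb_{n+1}$, which proves the second claim.
\end{proof}

We are ready to prove \cite[Theorem 6.15]{NR}.

\begin{thm}
\label{thm:main}
Let $K$ be a noetherian ring, let $c \ge 0$, and let $\Cc$ be $\FI$ or $\OI$. Then all finitely generated modules over the $\Cc$-algebra $\Pb$ are noetherian.
\end{thm}

\begin{proof}
By Remark~\ref{rem:free} and Lemma~\ref{lem:basic}, it suffices to treat $\Fb = \Fb^d$. Using induction on $d$, we may assume that the module $\Gb$ of Lemma~\ref{lem:shift} is noetherian; for $d = 0$ it is zero.

Suppose $\Fb$ is not noetherian. By Lemma~\ref{lem:zorn}, it has a submodule $\M$ that is not finitely generated and for which $\Fb/\M$ is noetherian. Applying Proposition~\ref{prop:hilbert} once for each $t_i$, we see that
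\[
\Sigma\Fb \,/\, \M[\tu] \;\cong\; (\Fb/\M \oplus \Gb)[\tu]
\]
is noetherian over $\Pb[\tu]$. So its submodule $\Sigma\M/\M[\tu]$ is generated by the classes of finitely many elements $g_1,\ldots,g_r$ of $\Sigma\M$.

Each $g_k$ is also an element of $\M$, of width one more. Moreover, $\M_0$ is a finitely generated $K$-module because $\Fb_0$ is $K$ or $0$. Hence the $\Pb$-submodule $\Nb$ of $\M$ generated by $\M_0$ and $g_1,\ldots,g_r$ is finitely generated. Its shift $\Sigma\Nb$ is a $\Pb[\tu]$-submodule of $\Sigma\M$ containing every $g_k$. Therefore $\Sigma\M = \M[\tu] + \Sigma\Nb$, that is,
\begin{equation}
\label{eq:step}
\M_{n+1} = \M_n[\tu] + \Nb_{n+1} \quad \text{for all } n \ge 0.
\end{equation}
We have $\M_0 = \Nb_0$. If $\M_n = \Nb_n$, then $\M_n[\tu] \subseteq \Nb_{n+1}$ by Lemma~\ref{lem:shift}, and \eqref{eq:step} gives $\M_{n+1} = \Nb_{n+1}$. Thus $\M = \Nb$ is finitely generated, a contradiction.
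\end{proof}

The case $c = 0$ is the theorem for constant coefficients of \cite{CEFN, SS}. The case $d = 0$ gives the theorem on invariant ideals of \cite{AH, C-67, C-87, HS}.

\begin{cor}
Let $K$ be noetherian. Let $\Pi$ be the group $\Sym(\infty)$ of finitary permutations of $\N = \{1,2,\ldots\}$ (or the monoid $\Inc(\N)$ of strictly increasing maps $\N \to \N$, respectively), acting on $K[x_{i,j} : i \in [c],\ j \in \N]$ through the index $j$. Then each $\Pi$-invariant ideal $J$ is generated by the $\Pi$-orbits of finitely many polynomials.
\end{cor}

\begin{proof}
Take $\Cc = \FI$ (or $\Cc = \OI$, respectively). Every morphism extends to an element of $\Pi$. So the ideals $J \cap \Pb_n$ form a submodule of $\Pb$, and the orbits of a finite generating set of this submodule generate $J$.
\end{proof}

The extension to monomial subalgebras in \cite[Proposition 6.17 and Corollary 6.18]{NR}, which covers Veronese and Segre algebras, follows by a retraction.

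\begin{cor}
\label{cor:subalgebra}
Let $K$ be noetherian, and let $\Bb$ be a subalgebra of $\Pb$ such that each $\Bb_n$ is the $K$-span of a set of monomials. Assume that, for monomials $\nu, \kappa \in \Pb_n$, the conditions $\nu \in \Bb_n$ and $\nu\kappa \in \Bb_n$ force $\kappa \in \Bb_n$. Then all finitely generated modules over $\Bb$ are noetherian.
\end{cor}

\begin{proof}
Let $\rho\colon \Pb_n \to \Bb_n$ be the $K$-linear projection that kills the monomials outside $\Bb_n$. It is $\Bb_n$-linear by the assumption. If $\Nb$ is a submodule of $\Fb^d_{\Bb} \subseteq \Fb^d_{\Pb}$, then the modules $\Pb_n\Nb_n$ form a submodule of $\Fb^d_{\Pb}$. Applying $\rho$ to each coordinate, we get $\rho(\Pb_n\Nb_n) = \Nb_n$. Hence $\Fb^d_{\Bb}$ inherits the ascending chain condition from $\Fb^d_{\Pb}$. Now use Remark~\ref{rem:free} and Lemma~\ref{lem:basic}.
\end{proof}


\section{Gr\"obner Bases and Syzygies}
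\label{sec:applications}

In this section $K$ is noetherian. We first recover \cite[Theorem 6.14]{NR}, which in that paper is the main step towards noetherianity.

Let $\Fb$ be a finitely generated free $\OI$-module over $\Pb$. A \emph{monomial} of $\Fb$ is an element $u e_\pi$ of one of its summands, where $u$ is a monomial of some $\Pb_n$. A \emph{monomial order} is a total order on these elements that is compatible with multiplication and with morphisms (see \cite[Definition 6.3]{NR}). We only use that it is total. The \emph{leading term} $\lt(q)$ of an element $q \neq 0$ is its largest monomial multiplied by the corresponding coefficient in $K$.

\begin{defn}
The \emph{initial module} of a submodule $\M$ of $\Fb$ is the submodule $\ini(\M)$ generated by the leading terms of all non-zero elements of $\M$. A set of non-zero elements of $\M$ is a \emph{Gr\"obner basis} of $\M$ if their leading terms generate $\ini(\M)$.
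\end{defn}

\begin{thm}
\label{thm:groebner}
For any monomial order on $\Fb$, each submodule $\M$ of $\Fb$ admits a finite Gr\"obner basis.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:main}, the module $\ini(\M)$ has a finite generating set. Each of its members lies in a submodule generated by finitely many leading terms $\lt(q)$ with $q$ in $\M$. The finitely many elements $q$ that occur form a Gr\"obner basis.
\end{proof}

\begin{rem}
\
\begin{enumerate}
\item The same proof applies over the algebras $\Bb$ of Corollary~\ref{cor:subalgebra}.
\item The combinatorial input of \cite{NR} becomes a consequence as well. Let $K$ be a field, and let $\mu_1, \mu_2, \ldots$ be monomials of $\Fb^d$. By Theorem~\ref{thm:main}, some $\mu_k$ is in $\la \mu_1,\ldots,\mu_{k-1} \ra$. Comparing monomials gives $\mu_k = u\, \eps(\mu_j)$ for some $j < k$, some morphism $\eps$, and some monomial $u$. This is the well-partial-order property of \cite[Proposition 6.2]{NR}.
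\item Our proof gives no algorithm for finding generators. For computations one still needs Gr\"obner methods (see \cite{MN}).
\end{enumerate}
\end{rem}

Finally, let $\Cc$ again be $\FI$ or $\OI$, and give every variable $x_{i,j}$ degree one. A module $\M$ over $\Pb$ is \emph{graded} if each $\M_n$ is a $\Z$-graded $\Pb_n$-module and morphisms preserve degrees. For completeness we derive the stabilization of syzygies, following \cite[Theorems 7.1 and 7.7]{NR}.

\begin{thm}
Let $\M$ be a finitely generated module over $\Pb$.
\begin{enumerate}
\item There is a resolution $\cdots \to \Lb^1 \to \Lb^0 \to \M \to 0$ by finitely generated free modules.
\item Assume that $K$ is a field and that $\M$ is graded, and fix $p \ge 0$. Then the sets
\[
D_n = \{ j \in \Z : \Tor_p^{\Pb_n}(\M_n, K)_j \neq 0 \}
\]
have a finite union, and $D_n$ does not depend on $n$ for $n \gg 0$.
\end{enumerate}
\end{thm}

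\begin{proof}
(i) Remark~\ref{rem:free} gives a surjection $\Lb^0 \to \M$. Its kernel is finitely generated by Theorem~\ref{thm:main}, so we can repeat this step.

(ii) Using homogeneous generators and degree shifts, we make the resolution graded. In width $n$ it is a free resolution of $\M_n$ over $\Pb_n$. Let $\mm$ be the ideal of $\Pb$ generated by the variables, and let $\Tb$ be the homology of $\Lb^\bullet/\mm\Lb^\bullet$ at position $p$. Then $\Tb_n = \Tor_p^{\Pb_n}(\M_n,K)$. As a subquotient of $\Lb^p$, the module $\Tb$ is generated by finitely many homogeneous elements, say of width at most $w$. The variables annihilate $\Tb$, so the degree $j$ part of $\Tb_n$ is spanned over $K$ by the images of the generators of degree $j$. Hence the union of the sets $D_n$ is finite. If $m \le w \le n$, then every morphism $[m] \to [n+1]$ factors through $[n]$. Thus $D_{n+1} \subseteq D_n$ for $n \ge w$, and a descending chain of finite sets is eventually constant.
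\end{proof}


\end{document}
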